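\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\begin{document}

\title{Accuracy and lifetime of the master equation for a particle
coupled to a finite two-level reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the exact state of a harmonically bound particle coupled to
$N$ thermal two-level systems with the solution of the Gaussian master
equation used to describe it. For couplings of order $N^{-1/2}$ we prove
that their trace distance up to a time $t\ge1$ is at most a constant
times $t\kappa(t)/N$. Here $\kappa(t)$ measures the peak of the linear
susceptibility at frequency resolution $1/t$. The total coupling may
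take any value below the static instability. The error is $O(t^2/N)$ for
an arbitrary spectral density. It is $O(t/N)$ for discretized ohmic and
flat densities with a continuous cut-off and no undamped mode. Explicit
reservoirs attain the bound, so the time scales $\sqrt N$ in general and
$N$ for bounded $\kappa$ are optimal.
\end{abstract}

\maketitle

Much of what is known about quantum dissipation rests on replacing the
true environment of a particle by harmonic oscillators. Feynman and
Vernon \cite{FV} and Caldeira and Leggett \cite{CL} argued that this is
legitimate when each degree of freedom of the environment is only
slightly disturbed. For a harmonically bound particle the replacement
leads to the exact master equation of Hu, Paz and Zhang \cite{HPZ}.

A reservoir of two-level systems is the standard test of this argument.
Caldeira, Castro Neto and Oliveira de Carvalho \cite{CCO} computed its
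influence functional at weak coupling (see also Ref.~\cite{SS}). We set
$\hbar$, $k_B$ and the mass of the particle equal to one. For splittings
$\omega_n$, couplings $J_n$ and temperature $T=1/\beta$, the functional
is Gaussian, with kernels
\begin{equation}
\nu(s)=\sum_nJ_n^2\cos\omega_ns,\qquad
\eta(s)=-\sum_nJ_n^2\tau_n\sin\omega_ns,\qquad
\tau_n=\tanh\frac{\beta\omega_n}{2}.
\label{kernels}
\end{equation}
From it Marques and Castro Neto \cite{MC} derived, for any spectral
density, the master equation
\begin{align}
i\partial_t\rho_G(x,y,t)=\Big[&-\tfrac12(\partial_x^2-\partial_y^2)
+\tfrac12\Omega_R^2(x^2-y^2)-i\Gamma(x-y)(\partial_x-\partial_y)
\nonumber\\
&-iD_{pp}(x-y)^2+2D_{xp}(x-y)(\partial_x+\partial_y)\Big]\rho_G(x,y,t),
\label{master}
\end{align}
whose time dependent coefficients are fixed by (\ref{kernels}). Their
derivation does not estimate what the Gaussian functional leaves out.

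Later work has clarified the limit of many two-level systems. Makri
\cite{Makri} showed that the higher cumulants of the influence
functional vanish as $N\to\infty$ when $J_n\sim N^{-1/2}$. Hsieh and Cao
\cite{HC} studied the fourth cumulant for a central spin and found
corrections that grow with time. Carollo \cite{Carollo} derived the
bosonic limit of a central spin model in which the bath spins are
themselves damped. The closest rigorous result is that of Fantechi and
Merkli \cite{FM}. They couple a finite-dimensional system to $N$
identical finite-dimensional components and prove, by a Dyson expansion,
that its state at each fixed time converges to the one produced by an
oscillator bath. These results do not say for how long (\ref{master})
describes a given finite reservoir, and we know of no earlier error
bound that does.

In this paper we answer that question. We prove a bound that holds at
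all times and for any set of splittings, we evaluate it for the spectral
densities of Ref.~\cite{MC}, and we show that it is attained. The
hamiltonian is that of Ref.~\cite{MC},
\[
H=H_s-x\sum_{n=1}^NJ_n\sigma_{x,n}
+\sum_{n=1}^N\frac{\omega_n}{2}\sigma_{z,n},\qquad
H_s=\frac{p^2}{2}+\frac{\Omega_0^2x^2}{2},
\]
with $\omega_n>0$ and $J_n$ real. At time zero the reservoir is thermal
and uncorrelated with the particle. We write $\rho(t)$ for the exact
reduced density matrix. The kernels (\ref{kernels}) are exact for the
oscillator hamiltonian
\[
H_G=H_s-x\sum_nJ_n\sqrt{\tau_n}\,(b_n+b_n^\dagger)
+\sum_n\omega_nb_n^\dagger b_n .
\]
We define $\rho_G(t)$ as its reduced density matrix, for the same
$\rho(0)$ and $T$. It solves (\ref{master}) wherever the coefficients of
that equation are finite.

The susceptibility of the oscillator model is
\begin{equation}
\chi(z)=\Big[\Omega_0^2-z^2
-\sum_n\frac{2J_n^2\tau_n\omega_n}{\omega_n^2-z^2}\Big]^{-1}
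=\sum_j\frac{w_j}{e_j^2-z^2}.
\label{chi}
\end{equation}
The $e_j$ are the normal frequencies, and the weights $w_j\ge0$ satisfy
$\sum w_j=1$ and $\sum w_je_j^2=\Omega_0^2$. All $e_j$ are positive when
$\Omega_*^2=\Omega_0^2-2\sum J_n^2\tau_n/\omega_n$ is positive. We take
$T>0$, fix a number $\Lambda\ge1$, and assume
\begin{equation}
\Omega_0,\ T,\ \sum_nJ_n^2\ \le\ \Lambda,\qquad
\Omega_*^2\ge\frac1\Lambda,\qquad
\max\big(T,\min_n\omega_n\big)\ge\frac1\Lambda .
\label{hyp}
\end{equation}
We also assume that all moments ${\rm tr}\,\rho(0)(x^2+p^2)^k$ are
finite. The sign $\lesssim$ denotes an inequality up to a factor that
depends only on $\Lambda$, on finitely many of these moments, and on the
index of the norm when one appears. The sign $\asymp$ denotes such
inequalities in both directions.

For $t\ge1$ put $\epsilon=\max_n|J_n|$ and
\begin{equation}
\Phi(z)=\frac{\chi(z)-\chi(0)}{z},\qquad
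\kappa(t)=1+\sup_{{\rm Im}\,z\ge1/t}\big(|\chi(z)|+|\Phi(z)|\big),
\qquad \theta=\epsilon^2\,t\,\kappa(t).
\label{theta}
\end{equation}
Our aim is to show that the error up to time $t$ is $\lesssim\theta$. We
may assume $\theta\le1$, since the claim is otherwise trivial. We fix
$t$ and write $\kappa$ for $\kappa(t)$.

We begin by placing both models in one Hilbert space. The construction
combines the doubling of Araki and Woods \cite{AW} with a boson
representation of the Dyson--Maleev type \cite{DM}. The square root of
the total density matrix is a unit vector in the space of
Hilbert--Schmidt operators. It evolves under the self-adjoint
liouvillian $\cL=H_L-H_R$, where the subscripts denote left and right
multiplication. Define $\cL_G$ in the same way from $H_G$, and let
$U(s)=e^{-i\cL_Gs}$.

We omit the site index $n$ when no confusion can arise. Let $u,v>0$
satisfy $u^2+v^2=1$ and $u^2-v^2=\tau$, so that
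$v/u=e^{-\beta\omega/2}$. The operators
\[
a_+=\tau^{-1/2}(ub_L-vb_R),\qquad
a_-=\tau^{-1/2}(ub^\dagger_R-vb^\dagger_L)
\]
are independent boson annihilators, and their vacuum is the square root
of the thermal state. We add at each site a third boson $d$, on which
$\cL_G$ does not act, and call the resulting space $\cF$. Put
\[
\ell=ua_++va_-,\quad r=va_++ua_-,\quad
\ell'=-va_++ua_-,\quad r'=ua_+-va_- .
\]
Then
\begin{equation}
\cL_G=(H_s)_L-(H_s)_R+\sum_n\Big[\omega(a_+^\dagger a_+-a_-^\dagger a_-)
-Jx_L(\ell+\ell^\dagger)+Jx_R(r+r^\dagger)\Big].
\label{LG}
\end{equation}

For a two-level system we identify the orthonormal matrices
\[
u|\dn\rangle\langle\dn|+v|\up\rangle\langle\up|,\qquad
|\up\rangle\langle\dn|,\qquad |\dn\rangle\langle\up|,\qquad
-v|\dn\rangle\langle\dn|+u|\up\rangle\langle\up|
\]
with the vacuum and with one quantum of $a_+$, $a_-$ and $d$,
respectively. Let
$\hat n=a_+^\dagger a_++a_-^\dagger a_-+d^\dagger d$, and let $P$
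project on the states with $\hat n\le1$ at every site. The exact model
lives in $P\cF$, and both models start from the same vector
$\psi_0=\rho(0)^{1/2}\otimes{\rm vacuum}$. Multiplying the four matrices
by $\sigma_x$ gives
\[
(\sigma_x)_LP=P\big(\ell+\ell^\dagger+\ell'^\dagger d+d^\dagger\ell'
-\hat n\ell\big),
\]
and the same formula with $r,r'$ for right multiplication. On Schwartz
vectors we therefore have $\cL P=P(\cL_G+W)$, where
$W=x_LB_L+x_RB_R$ and
\begin{equation}
B_L=-\sum_nJ(\ell'^\dagger d+d^\dagger\ell'-\hat n\ell),\qquad
B_R=\sum_nJ(r'^\dagger d+d^\dagger r'-\hat nr).
\label{B}
\end{equation}
We mark the terms containing $\ell'$ or $r'$ by a superscript $d$. They
describe fluctuations of the level populations. The terms containing
$\hat n$ enforce the hard-core constraint and carry a superscript $h$.

To control long times we need norms that $U(s)$ preserves. Let $\Xi$ be
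the normalized vector $e^{-\beta H_G/2}$, with no $d$ quanta. Doubling
the normal modes of $H_G$ makes $\cF$ a Fock space with vacuum $\Xi$,
operators $c^\dagger(f)$ and $c(f)$, and number operator $\cN$. In it
$\cL_G$ is the second quantization of a matrix $h$ with eigenvalues
$\pm e_j$ and $0$. Every linear operator splits as $Z=Z^>+Z^<$, where
the two parts raise and lower $\cN$. In particular
$x_\mu^>=c^\dagger(f_\mu)$ and $x_\mu^<=c(f_\mu)$, with
$f_\mu=x_\mu\Xi$ for $\mu=L,R$. Note that $f_R=e^{-\beta h/2}f_L$.

The sum rules and $\coth y\le1+1/y$ give
$\langle x^2\rangle\le T/\Omega_*^2+1/(2\Omega_*)$ and
$\langle p^2\rangle\le T+\Omega_0/2$ in the Gibbs state of $H_G$. By
convexity in $y$ it follows that $\|e^{-yh}f_L\|\le\|f_L\|\lesssim1$ for
$0\le y\le\beta/2$. Now differentiate
$e^{-\omega y}e^{-yH_G}\,b\,e^{-(\beta/2-y)H_G}$ in $y$ and integrate
over this interval. Do the same with $e^{\omega y}$ and $b^\dagger$. The
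result is
\begin{equation}
a_{n\pm}\Xi=J_n\int_0^{\beta/2}\!dy\,K_{n\pm}(y)\,e^{-yh}f_L,\qquad
K_{n+}=u_ne^{-\omega_ny},\quad K_{n-}=v_ne^{\omega_ny}.
\label{pull}
\end{equation}
Here $K_{n-}(y)=K_{n+}(\beta/2-y)$, and
$\int dy\max_{n,\pm}K_{n\pm}\le2\Lambda$ by (\ref{hyp}).

Let $b_0=(x+ip)/\sqrt2$, and let
$\cN_0=(b_0^\dagger b_0)_L+(b_0^\dagger b_0)_R+\sum_n\hat n$ count the
original quanta. The last estimates give
$\langle\Xi,\cN_0\Xi\rangle\lesssim1$. This expectation is the squared
Hilbert--Schmidt norm of the off-diagonal block of the Bogoliubov
transformation between the two sets of modes. Each of $\cN$ and $\cN_0$
is thus quadratic in the modes of the other, with a bounded one-body
kernel, a pair kernel of bounded Hilbert--Schmidt norm, and a bounded
constant. Hence, for every integer $k\ge0$,
\[
\|\psi\|_k:=\|(\cN+1)^k\psi\|\ \asymp\ \|(\cN_0+1)^k\psi\|,
\]
and $\|\psi_0\|_k\lesssim1$.

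We write $A=O(\delta)$ if
$\|A\psi\|_k\lesssim\delta\|\psi\|_{k+k_0}$ for all $k$, with an
absolute integer $k_0$. Families of vectors indexed by the sites are
given the $\ell^2$ norm. Let $M_n$ be a fixed nonconstant normal-ordered
monomial in the operators of site $n$. If it contains only annihilators,
$\sum M_n^\dagger M_n$ is bounded by a power of $\cN_0$. The family
$(M_n)_n$ is then $O(1)$, and $\sum z_nM_n=O(\|z\|_2)$. If $M_n$ contains
both creators and annihilators, factoring through two such families
gives $\sum z_nM_n=O(\max|z_n|)$. Thus $B_\mu$ and $W$ are
$O(\epsilon)$.

A direct use of Duhamel's formula would now give an error $\epsilon t$.
To do better we move $x^>_\mu$ to the left and $x^<_\mu$ to the right,
as in a quantum It\^o integral \cite{HP}:
\[
W=V+\sum_\mu[x_\mu^<,B_\mu],\qquad
V=\sum_\mu\big(x_\mu^>B_\mu+B_\mu x_\mu^<\big).
\]
The commutators are themselves $O(\epsilon)$ and must be computed. Let
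$C(y)=\langle f_L,e^{-yh}f_L\rangle$, which obeys $C(y)=C(\beta-y)$, and
let $\lambda_\pm=J\int_0^{\beta/2}K_\pm C\,dy$. Since $x_\mu$ commutes
with $a_\pm$, Eq.~(\ref{pull}) gives
\[
[x_L^<,a_\pm]=[x_L^<,a_\pm^\dagger]=\lambda_\pm,\qquad
[x_R^<,a_\pm]=[x_R^<,a_\pm^\dagger]=\lambda_\mp,\qquad
|\lambda_\pm|\lesssim|J| .
\]
The contributions of $B_L^d$ and $B_R^d$ are
$\mp\sum J(u\lambda_--v\lambda_+)(d+d^\dagger)$. They cancel, so
$V^d=W^d$. The hard-core parts produce terms of the type $a^\dagger a$
and $d^\dagger d$ with coefficients $\lesssim J^2$, which are
$O(\epsilon^2)$. They also produce
\[
\sum_nJ\big[(\lambda_+a_++\lambda_-a_-)\ell
-(\lambda_-a_++\lambda_+a_-)r\big]
=\sum_nJ\lambda\,(a_+^2-a_-^2),\qquad
\lambda=u\lambda_+-v\lambda_- .
\]
The term $a_+a_-$, which has zero frequency, has cancelled too.

The remaining term can be removed. On $[0,\beta/2]$ we have
$0\le uK_+-vK_-\le\min(\tau,e^{-\omega y})$. Therefore
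$|\lambda|\lesssim|J|\min(\beta^2\omega,1/\omega)\lesssim|J|\omega$, and
\[
Y=-\sum_n\frac{J\lambda}{2\omega}\,(a_+^2+a_-^2)=O(\epsilon).
\]
From (\ref{LG}),
\begin{equation}
[\cL_G,a_\pm]=\mp\omega a_\pm+Jx_\pm,\qquad
x_+=ux_L-vx_R,\quad x_-=vx_L-ux_R .
\label{eom}
\end{equation}
Hence $W=V+[\cL_G,Y]+O(\epsilon^2)$. With $I=P(1-Y)$ and
$WY=O(\epsilon^2)$ we obtain
\begin{equation}
\cL I-I\cL_G=P(V+E),\qquad E=O(\epsilon^2).
\label{intertwine}
\end{equation}

The ordering in $V$ is useful because $x_\mu^<$ is a smooth operator in
the sense of Kato \cite{Kato}. We show this first for the Gaussian
evolution. The function $\Phi$ is the Cauchy transform of the measure
with weights $w_j/(2e_j^2)$ at the points $\pm e_j$, whose total mass is
$\chi(0)$. The elements $\langle f_\mu,(h-z)^{-1}f_{\mu'}\rangle$ are
the Cauchy transforms of the same measure multiplied by
\[
g(\omega)=\frac{\omega}{1-e^{-\beta\omega}},\qquad
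\frac{\omega}{2\sinh(\beta\omega/2)}\qquad\text{or}\qquad
\frac{\omega}{e^{\beta\omega}-1}.
\]
In each case $g(0)=T$ and $|g'|\le1$. The element therefore differs from
$g({\rm Re}\,z)\Phi(z)$ by at most $\chi(0)$, and
\begin{equation}
|\langle f_\mu,(h-z)^{-1}f_{\mu'}\rangle|\lesssim\kappa
\qquad\text{for }\ \gamma:={\rm Im}\,z\ge1/t .
\label{onebody}
\end{equation}
Let $f$ be one of the $f_\mu$ and $f'$ any one-particle vector. In the
eigenbasis of $h$,
\[
\int_{-\infty}^\infty\!ds\,e^{-\gamma|s|}
|\langle e^{ihs}f,f'\rangle|^2
\le\sum_{j,k}\frac{2\gamma\,|f_k|^2|f'_j|^2}{(h_j-h_k)^2+\gamma^2}
\lesssim\kappa\|f'\|^2 .
\]
The first step uses
$2|f_jf'_jf_kf'_k|\le|f_kf'_j|^2+|f_jf'_k|^2$, and the second uses the
imaginary part of (\ref{onebody}). Second quantization gives
\begin{equation}
\int_{-\infty}^\infty\!ds\,e^{-\gamma|s|}\|x_\mu^<U(s)\psi\|^2
=\int_{-\infty}^\infty\!ds\,e^{-\gamma|s|}\|c(e^{ihs}f_\mu)\psi\|^2
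\lesssim\kappa\,\langle\psi,\cN\psi\rangle .
\label{smooth}
\end{equation}

For the resolvent
$\cR=(\cL_G-z)^{-1}=i\int_0^\infty e^{izs}U(s)\,ds$ we deduce
\begin{equation}
x_\mu^<\cR=O\big(\sqrt{\kappa/\gamma}\big),\qquad
x_\mu^<\cR\,x_{\mu'}^>=O(\kappa).
\label{res}
\end{equation}
The first estimate follows from (\ref{smooth}) by the Cauchy--Schwarz
inequality. For the second, write
\[
x_\mu^<U(s)x_{\mu'}^>=\langle f_\mu,e^{-ihs}f_{\mu'}\rangle U(s)
+c^\dagger(e^{-ihs}f_{\mu'})\,U(s)\,c(e^{ihs}f_\mu).
\]
The first term integrates to a function of $\cL_G$ that is bounded by
(\ref{onebody}). The matrix elements of the second are bounded by using
(\ref{smooth}) on both sides.

The central step is to extend smoothness to the exact evolution, for
which we have no bound on the number of quanta. Take $\xi\in P\cF$ in
the domain of $\cL$ and a real $\omega$, normalized so that
$\|(\cL-\omega-i/t)\xi\|=1/t$. Then $\|\xi\|\le1$, and
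$\|(\cL-z)\xi\|\le\gamma$ for every $z=\omega+i\gamma$ with
$\gamma\ge1/t$. Testing (\ref{intertwine}) on vectors with finitely many
quanta gives, in each eigenspace of $\cN$,
\[
(\cL_G-z)(1-Y^\dagger)\xi=(1-Y^\dagger)(\cL-z)\xi-E^\dagger\xi
-\sum_\mu\big(x_\mu^>B_\mu^\dagger+B_\mu^\dagger x_\mu^<\big)\xi .
\]
For $m\ge1$ let $\Pi_m$ project on $\cN\le m$, and put
$y_m=\sqrt{t/\kappa}\,\sum_\mu\|\Pi_mx_\mu^<\xi\|$. We apply
$\Pi_mx^<_{\mu'}\cR$ to the identity and use (\ref{res}). Since
$B_\mu$ changes $\cN$ by at most three and $\epsilon^2\le\gamma$, there
is an absolute integer $k$ such that
\[
y_m\lesssim m^k\Big[\sqrt\theta+\sqrt{\gamma t}
+\sqrt{\theta/(\gamma t)}\;y_{m+4}\Big].
\]
The first term comes from $x^>B^\dagger\xi$ and from $Y^\dagger\xi$ on
the left. The second comes from $(\cL-z)\xi$ and $E^\dagger\xi$, and the
third from $B^\dagger x^<\xi$.

At fixed $\gamma$ this hierarchy does not close, because of the factor
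$m^k$. But we may choose $\gamma$ separately for each $m$. The choice
$\gamma t=1+y_{m+4}$ gives
\[
1+y_m\lesssim m^k(1+y_{m+4})^{1/2}.
\]
We iterate this inequality. The trivial bound $y_m\lesssim\sqrt{tm}$
shows that $(1+y_{m+4j})^{2^{-j}}\to1$, and
$\prod_{j\ge0}(m+4j)^{k2^{-j}}\lesssim m^{2k}$. Hence
$y_m\lesssim m^{2k}$. The bounded operators
$A_\mu=(\cN+1)^{-2k-2}x_\mu^<$ therefore satisfy
\[
\|A_\mu\xi\|^2\lesssim\kappa t\,
\big(\|(\cL-\omega)\xi\|^2+t^{-2}\|\xi\|^2\big)
\]
for all real $\omega$ and all $\xi$ in the domain. We pass to the time
variable by a standard device \cite{BZ}. Let $\zeta$ be smooth,
compactly supported and equal to one on $[-1,1]$. Apply the inequality
to $\int ds\,e^{i\omega s}\zeta(s/t)e^{-i\cL s}\xi$ and integrate over
$\omega$. Plancherel's theorem gives
\begin{equation}
\int_{-t}^tds\,\|A_\mu e^{-i\cL s}\xi\|^2\lesssim\kappa\|\xi\|^2
\qquad\text{for all }\xi\in P\cF .
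\label{exactsmooth}
\end{equation}

We can now compare the two evolutions on $[0,t]$. Say that a trajectory
$\varphi(s)$ has size $\delta$ if, for every $k$,
\[
\sup_s\|\varphi\|_k
+\sum_\mu\Big(\kappa^{-1}\!\int_0^t\|x_\mu^<\varphi\|_k^2\,ds\Big)^{1/2}
\lesssim\delta .
\]
Say that a source $F=F_0+\sum_\mu x_\mu^>F_\mu$ has size $\delta$ if,
for every $k$,
\[
\int_0^t\|F_0\|_k\,ds
+\sum_\mu\Big(\kappa\int_0^t\|F_\mu\|_k^2\,ds\Big)^{1/2}\lesssim\delta .
\]
Our estimates give three rules, which also hold for families of vectors.

(i) If $\varphi$ has size $\delta$ and $B=O(\epsilon)$, then
$(x_\mu^>B+Bx_\mu^<)\varphi$ is a source of size $\sqrt\theta\,\delta$.
An operator that is $O(\epsilon^2)$ turns $\varphi$ into a source of
size $\theta\delta$. This follows from the definitions.

(ii) If $F$ has size $\delta$ and $\|\varphi(0)\|_k\lesssim\delta$ for
all $k$, the solution of $i\dot\varphi=\cL_G\varphi+F$ has size
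$\delta$. The contributions of $\varphi(0)$ and $F_0$ are bounded by
unitarity, (\ref{smooth}) and Minkowski's inequality. For $F_\mu$ the
supremum is bounded by the dual of (\ref{smooth}). The integral is
bounded by multiplying by $e^{-s/t}$ and using Plancherel's theorem with
the second estimate in (\ref{res}).

(iii) If $F$ has size $\delta$, then
$\|\int_0^se^{-i\cL(s-s')}PF(s')\,ds'\|\lesssim\delta$ for $s\le t$.
This follows from unitarity and the dual of (\ref{exactsmooth}).

Let $\varphi_0(s)=U(s)\psi_0$, and define $\varphi_1$ by
\[
i\dot\varphi_1=\cL_G\varphi_1+V^d\varphi_0,\qquad\varphi_1(0)=0 .
\]
By (i) and (ii) they have sizes $1$ and $\sqrt\theta$. The vector
$\varphi_0$ contains no $d$ quantum, and $\varphi_1$ contains exactly
one.

We also need to know that $\varphi_0$ rarely has two quanta on one site.
Consider the families $\cA=(a_{n\alpha}a_{n\alpha'})$ and
$\cA_0=(a^<_{n\alpha}a^<_{n\alpha'})$, indexed by $n$ and
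$\alpha,\alpha'=\pm$. Their difference has entries
$a_{n\alpha}a^>_{n\alpha'}+a^>_{n\alpha}a^<_{n\alpha'}$. By
(\ref{pull}),
$a^>_{n\alpha}=J_n\int dy\,K_{n\alpha}\,c^\dagger(e^{-yh}f_L)$, where
the creation operator does not depend on $n$. The families
$(a_{n\alpha})$ and $(a^<_{n\alpha})$ are thus both $O(1)$, and
$\cA-\cA_0=O(\epsilon)$. The lowering part of (\ref{eom}) gives
\[
\big(i\partial_s-\cL_G-(\alpha+\alpha')\omega_n\big)\,
a^<_{n\alpha}a^<_{n\alpha'}\varphi_0
=-J_n\big(a^<_{n\alpha'}x^<_{n\alpha}
+a^<_{n\alpha}x^<_{n\alpha'}\big)\varphi_0 .
\]
The right side is a source of size $\sqrt\theta$, and the frequency
shift is only a phase. The initial value is $\lesssim\epsilon$ because
$\cA\psi_0=0$. By (ii), $\cA_0\varphi_0$ has size $\sqrt\theta$. Since
$1-P\le\sum_n\hat n(\hat n-1)$, it follows that
\begin{equation}
\|(1-P)\varphi_0\|\le\|\cA\varphi_0\|\lesssim\sqrt\theta,\qquad
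\|Y\varphi_0\|\lesssim\epsilon\|\cA\varphi_0\|\lesssim\theta .
\label{double}
\end{equation}
On vectors without $d$ quanta we can factor $B_\mu^h=B'_\mu\cA$ with
$B'_\mu=O(\epsilon)$. As $\cA_0$ commutes with $x^<_\mu$,
\[
V^h\varphi_0=\sum_\mu(x_\mu^>B'_\mu+B'_\mu x_\mu^<)\,\cA_0\varphi_0
+O(\epsilon^2)\varphi_0 ,
\]
which by (i) is a source of size $\theta$.

Equation (\ref{intertwine}) now gives
\[
(i\partial_s-\cL)\,I(\varphi_0+\varphi_1)
=-P\big[V^h\varphi_0+V\varphi_1+YV^d\varphi_0
+E(\varphi_0+\varphi_1)\big].
\]
Every term in the bracket has size $\theta$, and $I\psi_0=\psi_0$. We
apply (iii), and discard $Y(\varphi_0+\varphi_1)$, whose norm is
$\lesssim\theta$. The exact vector $\psi(s)=e^{-i\cL s}\psi_0$ then
obeys
\begin{equation}
\|\psi(s)-P\varphi_0(s)-P\varphi_1(s)\|\lesssim\theta,\qquad0\le s\le t .
\label{expansion}
\end{equation}
Let $A$ be an observable of the particle with $\|A\|\le1$, so that
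${\rm tr}\,A\rho=\langle\psi,A_L\psi\rangle$ and
${\rm tr}\,A\rho_G=\langle\varphi_0,A_L\varphi_0\rangle$. The operators
$A_L$ and $P$ commute with each other and conserve the number of $d$
quanta. The only term of order $\sqrt\theta$, which is
$\langle\varphi_0,PA_L\varphi_1\rangle$, therefore vanishes. By
(\ref{double}), $|\langle\varphi_0,(1-P)A_L\varphi_0\rangle|
\lesssim\theta$. Taking the supremum over $A$, we find that under the
assumptions (\ref{hyp}), for every $N$ and every $t\ge1$,
\begin{equation}
\boxed{\ \sup_{0\le s\le t}\|\rho(s)-\rho_G(s)\|_{\rm tr}
\ \le\ C_0\,\big(\max_nJ_n^2\big)\;t\;\kappa(t).\ }
\label{main}
\end{equation}
This is our main result. The constant $C_0$ depends only on $\Lambda$
and on finitely many energy moments of $\rho(0)$. The initial state need
not be Gaussian, and no upper bound on the splittings is required. If
all $\omega_n\ge1/\Lambda$ the constant is uniform as $T\to0$, so
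(\ref{main}) holds at $T=0$ by continuity.

It remains to evaluate $\kappa$, which is a property of the linear
problem alone. For an {\it arbitrary} spectral density, partial
fractions in (\ref{chi}) give $|\chi(z)|\le1/(\Omega_*{\rm Im}\,z)$ and
$|\Phi(z)|\le1/(\Omega_*^2{\rm Im}\,z)$. Thus $\kappa\lesssim t$, and
when $\epsilon^2\lesssim1/N$,
\begin{equation}
\|\rho(t)-\rho_G(t)\|_{\rm tr}\lesssim t^2/N .
\label{general}
\end{equation}

A {\it continuous} spectral density gives more. Fix $T>0$, and let
$J(\omega)$ be Lipschitz on $[0,\omega_c]$, positive in the interior and
zero at $\omega_c$. Divide the band into $N$ equal cells, choose
$\omega_n>0$ anywhere in the $n$th cell, and let $J_n^2$ be the integral
of $J$ over it. For this family the constants may also depend on $J$,
$T$ and $\Omega_0$. We have $\epsilon^2\lesssim1/N$ and
\[
\frac1{\chi(z)}=\Omega_*^2-z^2-z\Theta(z),\qquad
\Theta(z)=\sum_n\frac{J_n^2\tau_n}{\omega_n}
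\Big(\frac1{\omega_n-z}-\frac1{\omega_n+z}\Big).
\]
As $N\to\infty$, $\Theta$ tends to the Cauchy transform $\Theta_\infty$
of $J(|\omega|)\tanh(\beta\omega/2)/\omega$. This function is Lipschitz
with compact support, so $\Theta_\infty$ is bounded and continuous for
${\rm Im}\,z\ge0$. Let $\Delta(z)$ be the corresponding limit of
$1/\chi(z)$. We assume
\begin{equation}
\Delta(0)>0>\Delta(\omega_c).
\label{nomode}
\end{equation}
The first inequality is stability, and the second excludes an undamped
mode above the band.

Then $\Delta$ has no zero in the closed upper half plane. Away from the
axes its imaginary part is a nonzero multiple of ${\rm Im}\,z^2$. On the
imaginary axis $\Delta\ge\Delta(0)$. For $0<|\omega|<\omega_c$ its
imaginary part is $-\pi J(|\omega|)\tanh(\beta\omega/2)$, and beyond the
band $\Delta$ decreases with $|\omega|$. Consequently
$|\Delta(z)|\gtrsim1+|z|^2$.

For ${\rm Im}\,z\ge1/t$ the functions
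$\tanh(\beta\omega/2)/[\omega(\omega\mp z)]$ have total variation
$\lesssim t$ on the band. Hence $|\Theta-\Theta_\infty|\lesssim t/N$,
and similarly $|\Omega_*^2-\Delta(0)|\lesssim1/N$. If $t/N$ is below a
small constant, $|\chi(z)|\lesssim(1+|z|^2)^{-1}$ in this region. Since
$\Phi(z)=\chi(z)\chi(0)(z+\Theta(z))$, we get $\kappa\lesssim1$ and
\begin{equation}
\|\rho(t)-\rho_G(t)\|_{\rm tr}\lesssim t/N .
\label{damped}
\end{equation}
For larger $t/N$ this inequality is trivial. Reference \cite{MC}
considers the ohmic density $\eta_0\omega$, the temperature dependent
density $\eta_1\omega\coth(\beta\omega/2)$ and the flat density
$\eta_2$. With their sharp cut-off, all three obey (\ref{general}) in
the stable regime. With a Lipschitz cut-off as above and under
(\ref{nomode}), all three obey (\ref{damped}).

Finally we show that (\ref{main}) is attained. We construct reservoirs
for which the master equation predicts a {\it perfect revival}, and we
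bound from below the amount by which the true revival fails. From here
on all constants are absolute. Take $T=1$ and integers $M\ge3$ and
$D,q\ge1$. Start from oscillators $Q_j$, $1\le j\le M-1$, with
frequencies and weights
\[
e_j=1+\frac jM,\qquad w_j=\frac{6j(M-j)}{M^3-M}\le\frac12 .
\]
Put $x=\sum\sqrt{w_j}\,Q_j$. Complete it to orthonormal coordinates
$X_l=\sum_jo_{lj}Q_j$, $1\le l\le M-2$, in which the potential reads
$\frac12\Omega_0^2x^2+\sum_l(\frac12\omega_l^2X_l^2-g_lxX_l)$. Then
$\Omega_0$, $\Omega_*$ and all $\omega_l$ lie in $[1,2]$, and
$\sum g_l^2\le16$. The $e_j$ are distinct and the $w_j$ positive, so
\begin{equation}
g_l\ne0,\qquad o_{lj}=\frac{g_l\sqrt{w_j}}{\omega_l^2-e_j^2},\qquad
\chi(\omega_l)=0 .
\label{modes}
\end{equation}
For each $l$ take $N_l=\lceil D(1+Mg_l^2)\rceil$ two-level systems with
splitting $\omega_l$ and coupling $J_n=g_l/\sqrt{2\omega_l\tau_lN_l}$.
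Then $N\asymp DM$ and $\epsilon^2\lesssim1/N$. In $H_G$ the symmetric
combination of the $l$th group is $X_l$, and the other combinations
decouple. Let the particle start in the vacuum of $b_0$. At
\[
t=2\pi Mq
\]
every $Q_j$ has completed a whole number of periods, so
$\rho_G(t)=\rho(0)$.

To estimate $\kappa$ it suffices by symmetry to take ${\rm Re}\,z\ge0$.
Extend $e_j$ to all integers $j$, with zero weight outside the original
range, and let $e_j$ be the point nearest to ${\rm Re}\,z$. We claim
that
\begin{equation}
\Big|\sum_{j'\ne j}\frac{w_{j'}}{e_{j'}^2-z^2}\Big|\lesssim1 .
\label{hilbert}
\end{equation}
Use partial fractions, with residues $\tilde w_j=w_j/(2e_j)$. These are
$\lesssim1/M$, and consecutive ones differ by $\lesssim1/M^2$. The poles
at $-e_{j'}$ give a bounded sum. With $z'=M(z-e_j)$, the two poles at
$e_{j\pm k}$ give
\[
M\,\frac{\tilde w_{j+k}-\tilde w_{j-k}}{k-z'}
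+M\tilde w_{j-k}\,\frac{2z'}{k^2-z'^2}.
\]
Since $|{\rm Re}\,z'|\le1/2$, the first term is $\lesssim1/M$, and it is
nonzero for at most $2M$ values of $k$. The second is
$\lesssim|z'|/(k^2+|z'|^2)$. Summing over $k\ge1$ proves
(\ref{hilbert}). The omitted term is $\lesssim t/M$ for
${\rm Im}\,z\ge1/t$, and $\Phi$ is bounded for $|z|\le1/2$. Therefore
\[
\kappa(t)\lesssim q,\qquad\theta\lesssim\vartheta:=q^2/D .
\]
We take $\vartheta$ below a small absolute constant, so that
$\theta\le1$.

At $z=\omega_l$ the full sum $\chi$ vanishes, so (\ref{hilbert}) bounds
the nearest term as well. The other terms are $\lesssim1/|j'-j|$, and
the sum of the squares of all terms is bounded. With (\ref{modes}) this
gives
\begin{equation}
m_l:=\sum_jw_jo_{lj}^2\lesssim g_l^2,\qquad
\sum_lm_l=\sum_jw_j(1-w_j)\ge\frac12 .
\label{ml}
\end{equation}

We next compute $(b_0)_L\varphi_1(t)$. Write $Z(s)=U(s)^\dagger ZU(s)$
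and $\Psi(s)=-i\int_0^sW^d(s')\,ds'$, so that
$\varphi_1=U\Psi\psi_0$. Let $Z_1(s)=[Z(s),\Psi(s)]\psi_0$, which obeys
$\dot Z_1=(i[\cL_G,Z])_1+i[W^d,Z](s)\psi_0$. We abbreviate $(x_L)_1$ and
$(p_L)_1$ to $x_1$ and $p_1$. At the revival $(b_0)_L(t)=(b_0)_L$
annihilates $\psi_0$, and so
\[
(b_0)_L\varphi_1(t)=U(t)\,\big(x_1(t)+ip_1(t)\big)/\sqrt2 .
\]
At each site put $\varsigma=ua_++va_-^\dagger$ and
$\varsigma'=ua_-^\dagger d-vd^\dagger a_+$. Then
$\varsigma+\varsigma^\dagger=\ell+\ell^\dagger$ and
$\varsigma'+\varsigma'^\dagger=\ell'^\dagger d+d^\dagger\ell'$, and
\begin{align*}
[\ell+\ell^\dagger,\varsigma]&=-\tau,&
[\ell+\ell^\dagger,\varsigma']
+[\ell'^\dagger d+d^\dagger\ell',\varsigma]&=2uv(d+d^\dagger),\\
[r+r^\dagger,\varsigma]&=0,&
[r+r^\dagger,\varsigma']+[r'^\dagger d+d^\dagger r',\varsigma]&=0 .
\end{align*}
It follows that the vectors
$S_n=(\varsigma+\varsigma^\dagger)_1
+(\varsigma'+\varsigma'^\dagger)(s)\psi_0$ and $x_1$ satisfy
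\begin{align*}
\ddot x_1+\Omega_0^2x_1&=\sum_nJ_nS_n,\qquad p_1=\dot x_1,\\
\ddot S_n+\omega_n^2S_n&=2\omega_nJ_n\tau_nx_1
-4\omega_nJ_nu_nv_n\,d_n^\dagger\,x_L(s)\psi_0 ,
\end{align*}
with zero initial data. We solve by Laplace transform and use
(\ref{modes}). With $l$ the group of site $n$,
\[
x_1(t)=-4\sum_n\omega_nJ_n^2u_nv_n\,d_n^\dagger
\int_0^t\!ds\,G_l(t-s)\,x_L(s)\psi_0,\qquad
G_l(s)=\sum_j\frac{\sqrt{w_j}\,o_{lj}}{g_l}\,\frac{\sin e_js}{e_j}.
\]

The sines and cosines are orthogonal on $[0,t]$. The integral above
therefore contains only momenta, while the corresponding integral in
$p_1(t)$ is
\[
\int_0^tds\,\dot G_l(t-s)\,x(s)=\frac{t}{2g_l}\sum_jw_jo_{lj}Q_j .
\]
In this expression $X_l$ has coefficient $tm_l/(2g_l)$. The initial
state is a product of centered states, and the mode $X_l$ has thermal
occupation $\gtrsim1$. For any complex linear combination $Z$ of
coordinates and momenta, $\langle Z^\dagger Z\rangle$ is thus at least a
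constant times the squared modulus of the coefficient of $X_l$. Terms
with different $d_n^\dagger$ are orthogonal, so
\[
\|(b_0)_L\varphi_1(t)\|^2\gtrsim t^2\sum_l\frac{g_l^2m_l^2}{N_l}.
\]
Keep only the groups with $m_l\ge1/(4M)$. By (\ref{ml}) they have
$\sum m_l\ge1/4$, hence $\sum m_l^2\ge1/(16M)$, and each has
$g_l^2/N_l\gtrsim1/(DM)$. We conclude that
$\|(b_0)_L\varphi_1(t)\|^2\gtrsim t^2/(DM^2)\asymp\vartheta$.

Let $P_e$ be left multiplication by the projector $1-\rho(0)$. Then
\[
\|(b_0)_L\varphi_1\|^2
=\langle P_e\varphi_1,(b_0^\dagger b_0)_L\varphi_1\rangle
\lesssim\sqrt\vartheta\,\|P_e\varphi_1\| ,
\]
so $\|P_e\varphi_1(t)\|\gtrsim\sqrt\vartheta$, whereas
$P_e\varphi_0(t)=0$. In $\varphi_1$ the decoupled combinations of the
$a_{n\pm}$ remain in their vacuum. Each $a_{n\pm}$ thus acts on it as
$N_l^{-1/2}$ times the symmetric mode, and
\[
\|(1-P)\varphi_1\|^2
\le\sum_n\langle\varphi_1,\hat n(\hat n-1)\varphi_1\rangle
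\lesssim\vartheta/D\le\vartheta^2 .
\]
For small enough $\vartheta$, Eq.~(\ref{expansion}) now gives
$\|P_e\psi(t)\|^2\gtrsim\vartheta$. This is the probability that the
particle has not returned to its initial state, and the master equation
sets it to zero. Together with (\ref{main}) we obtain an absolute
constant $c_0>0$ such that
\begin{equation}
\|\rho(t)-\rho_G(t)\|_{\rm tr}\ \asymp\ \frac{q^2}{D}\ \asymp\
\frac{q\,t}{N}\qquad\text{whenever }\ q^2/D\le c_0 .
\label{sharp}
\end{equation}

Two cases are of special interest. For $M=3$ all two-level systems are
identical, and $H$ is the Dicke hamiltonian in its normal phase. The
error at the revivals is then $\asymp t^2/N$, and it reaches a fixed
positive value at a time $t\asymp\sqrt N$. For $q=1$ and large $M$,
$\kappa(t)$ stays bounded, as it does for a continuous density. The
error is then $\asymp t/N$. At fixed $D\ge1/c_0$ it stays bounded away
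from zero at a time $t\asymp N$.

In conclusion, we have derived the master equation of Marques and Castro
Neto from the microscopic hamiltonian, with an error bound that holds at
all times and at any stable total coupling. The bound is determined by
the strongest single coupling and by the linear susceptibility. For
couplings of order $N^{-1/2}$ the equation is accurate for
$t\ll\sqrt N$ whatever the spectral density, and for $t\ll N$ when
$\kappa$ is bounded. Neither range can be extended for the corresponding
class of reservoirs, although a particular reservoir may do better. The
proof uses the harmonic form of the potential, and the anharmonic case
is not treated here.

\end{document}
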